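\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}{Problem}
\numberwithin{equation}{section}
\def\CC{\mathbb{C}}\def\PP{\mathbb{P}}\def\Sp{\mathbb{S}}\def\cO{\mathcal{O}}
\def\g{\mathfrak{g}}\def\kf{\mathfrak{k}}\def\af{\mathfrak{a}}\def\m{\mathfrak{m}}\def\z{\mathfrak{z}}
\def\aut{\mathfrak{aut}}\def\SL{\mathfrak{sl}}\def\SO{\mathfrak{so}}\def\SP{\mathfrak{sp}}
\def\Gr{\mathrm{Gr}}\def\OG{\mathrm{OG}}\def\IG{\mathrm{IG}}\def\LG{\mathrm{LG}}\def\Fl{\mathrm{Fl}}
\def\Hom{\mathrm{Hom}}\def\ch{\mathrm{ch}}

\title[Legendrian Embeddings of Homogeneous Spaces]{Classification of Legendrian Embeddings of Homogeneous Spaces into Adjoint Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

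\begin{document}

\begin{abstract}
The adjoint variety of a complex simple Lie algebra is a contact manifold. We classify its Legendrian subvarieties of dimension at least two that are homogeneous as abstract varieties, with no assumption on the embedding. Each of them is an orbit of its stabilizer in the adjoint group, except for conormal varieties of rational and elliptic curves with projectively trivial normal bundle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The base field is $\CC$. Let $\g$ be a simple Lie algebra with adjoint group $G$, and let $Z\subset\PP(\g)$ be its adjoint variety, a contact manifold of dimension $2n+1$. Kwon \cite{Kw} classified the projective Legendrian subvarieties of $Z$, and of the other nilpotent orbits, on which a subgroup of $G$ acts transitively. For adjoint varieties, we remove the group from the hypothesis.

\begin{prob}\label{prob}
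Classify the Legendrian subvarieties $X\subset Z$ that are isomorphic, as abstract varieties, to homogeneous projective manifolds.
\end{prob}

Here the stabilizer of $X$ could be trivial and the degree of $X$ could be arbitrarily large, so the reduction to isotropy irreducible pairs used in \cite{Kw} is not available. For $n=1$ the problem asks for all smooth rational and elliptic Legendrian curves, and we leave this case aside. For $n\ge2$ it is solved in Theorems \ref{main} and \ref{main2}: equivariance is automatic, apart from one construction in type $A$. By the recent solution of the LeBrun--Salamon conjecture \cite{OAI,HLW}, which we do not use, these theorems apply to every Fano contact manifold.

\subsection{Preliminaries}
Let $D\subset T_Z$ be the contact distribution and $L=T_Z/D=\cO_{\PP(\g)}(1)|_Z$. A \emph{Legendrian subvariety} is a smooth closed irreducible subvariety of dimension $n$ tangent to $D$. We call it \emph{equivariant} if $\mathrm{Stab}_G(X)$ acts transitively on it.

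The closest earlier work concerns $Z=\PP^{2n+1}$, the case $\g=\SP(2n+2)$. Landsberg and Manivel \cite[\S2]{LM} found Chern class identities for Legendrian subvarieties of projective space and applied them to embeddings that need not be equivariant. In particular, they showed that a homogeneous space of Picard number one can be Legendrian in $\PP^{2n+1}$ only as a subadjoint variety \cite[Theorem 11]{LM}. Our starting point is their method, and the type $C$ case below is largely theirs. Some hypothesis on $X$ is necessary, since inhomogeneous Legendrian subvarieties of $\PP^{2n+1}$ exist in every dimension \cite{Bu}.

For $\g=\SL(n+2)$ we have $Z=\PP T^*\PP^{n+1}\subset\PP^{n+1}\times\check\PP^{n+1}$. Every smooth curve $C\subset\PP^{n+1}$ gives a Legendrian subvariety, its conormal variety $\PP N_C^*$. If $N_C\simeq M^{\oplus n}$ for a line bundle $M$, then $\PP N_C^*\simeq C\times\PP^{n-1}$. This is a homogeneous manifold when $C$ has genus at most one.

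\subsection{Main results and outline}

\begin{theorem}\label{main}
Let $Z$ be the adjoint variety of $\g$, of dimension $2n+1\ge5$. Let $X\subset Z$ be a Legendrian subvariety isomorphic to a rational homogeneous space. Then exactly one of the following holds:
\begin{enumerate}
\item $X$ is equivariant, hence is one of the subvarieties in \cite[Theorem 1.1]{Kw}. The pairs $(X,L|_X)$ are listed in Table \ref{tab:leg}.
\item $\g=\SL(n+2)$ and, up to exchanging $\PP^{n+1}$ and $\check\PP^{n+1}$, the variety $X\simeq\PP^1\times\PP^{n-1}$ is the conormal variety of a smooth rational curve of degree $d\ge2$ with normal bundle of the form $\cO_{\PP^1}(\mu)^{\oplus n}$.
\end{enumerate}
A curve as in (2) exists if and only if $d\ge n+1$ and $n$ divides $2(d-1)$.
\end{theorem}

The second theorem covers the remaining homogeneous manifolds.

\begin{theorem}\label{main2}
Let $Z$ be as above, and let $X\subset Z$ be a Legendrian subvariety isomorphic to a homogeneous projective manifold that is not rational. Then $\g=\SL(n+2)$ and, up to exchanging the two projective spaces, $X$ is the conormal variety of a smooth elliptic curve with normal bundle of the form $M^{\oplus n}$.
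\end{theorem}

An elliptic quartic in $\PP^3$ is an example.

In Section \ref{sec:ch} we express $\ch_2(T_X)$ in terms of classes on $Z$, and compute the same class from the root system of $\mathrm{Aut}(X)$. In Section \ref{sec:stab} we bound the stabilizer of $X$ from above by Cartan's prolongations and from below by a count of sections. This shows that $X$ is equivariant as soon as the \emph{abstract} polarized variety $(X,L|_X)$ appears in Table \ref{tab:leg}. Sections \ref{sec:exc}, \ref{sec:A} and \ref{sec:BD} determine this polarized variety for the exceptional and symplectic, the special linear, and the orthogonal Lie algebras. The theorems and a corollary are proved in Section \ref{sec:proof}, and the tables are in Section \ref{sec:tables}. The classification of isotropy irreducible spaces is not needed to obtain the list.

\subsection{Conventions}
Nodes of Dynkin diagrams are numbered as in Bourbaki. We write $Q^m$ for a smooth quadric with its hyperplane bundle, so $Q^1$ is a conic, and $\Sp_r$ for the spinor variety of $D_r$. The orthogonal, symplectic and Lagrangian Grassmannians are $\OG$, $\IG$ and $\LG$. On a rational homogeneous space of Picard number one, $h$ is the ample generator and $\iota$ is the index. We put
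\[
\lambda=c_1(L),\qquad c_1=c_1(T_X),\qquad p(X)=2\,\ch_2(T_X),
\]
and omit restrictions from the notation. Cohomology has rational coefficients.

\section{The second Chern character}\label{sec:ch}

Let $X=R/P$ be a rational homogeneous space with $R=\mathrm{Aut}(X)^0$, and let $X=\prod X_k$ be its decomposition into indecomposable factors. Each marked node $i$ gives a Schubert curve $\ell_i$, which is not numerically a sum of two curves. The contraction of $\ell_i$ has a fiber $F_i$ of Picard number one and index $\iota_i=c_1\cdot\ell_i$. We call the $F_i$ the \emph{elementary fibers}. For a Legendrian $X$ we put $\lambda_i=\lambda\cdot\ell_i$.

The ring $H^*(X)$ consists of the $W_P$-invariant polynomials on a Cartan subalgebra, modulo the $W$-invariants of positive degree. We identify $H_2(X)$ with the rational points of the center $\z$ of the Levi subalgebra; then $\ell_i$ is the projection of $\alpha_i^\vee$. Normalize the invariant form on each simple factor of $R$ so that long roots have square length $2$. The relations in $H^4(X)$ are the forms $|x_k|^2$, where $x_k$ is the component of $x$ in the $k$th factor.

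For a simple factor $\m$ of the Levi subalgebra with highest root $\theta_\m$, put $b_\m=h^\vee(\m)|\theta_\m|^2/2$, where $h^\vee$ is the dual Coxeter number. If $\Phi_P^+$ is the set of positive roots of the Levi subalgebra, then
\begin{equation}\label{eq:p}
p(X)=-\sum_{\alpha\in\Phi_P^+}\alpha^2=-\sum_\m b_\m|x_\m|^2\quad\text{in }H^4(X).
\end{equation}
In particular, $p(X)=0$ for a full flag variety. We write $q(\cdot,\cdot)$ for the bilinear form of a quadratic form $q$.

\begin{lemma}\label{lem:form}
Suppose that $p(X)$ is represented by a quadratic form $q$ on $\z$. Then there are numbers $b_k$ such that $q(x)=\sum_k b_k|x_k|^2$ on $\z$, and $b_\m=b_k$ for every $\m$ in the $k$th factor. In particular, $b_k>0$ unless $X_k$ is a full flag variety.
\end{lemma}

\begin{proof}
By \eqref{eq:p}, there is an identity of polynomials $q+\sum b_\m|x_\m|^2=\sum b_k|x_k|^2$. Restrict it to $\z$ and to each $\m$.
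\end{proof}

Call $X$ \emph{balanced} if it has Picard number one, dimension at least two, and $p(X)=\beta h^2$ for some $\beta$. This means that all the $b_\m$ have a common value $b$, and then $\beta=b/|\omega|^2>0$ for the marked fundamental weight $\omega$. Inspection of the Dynkin diagrams gives the list in Table \ref{tab:bal}. From the table,
\begin{equation}\label{eq:beta}
\beta\ge2\iota-\dim X-2,\quad\text{with equality exactly for } Q^m,\ \Sp_5,\ E_6/P_1,\ F_4/P_4 .
\end{equation}

Let $i$ be a marked node, and let $j\ne i$ be marked or adjacent to $i$. Let $\Sigma_{ij}$ be the Schubert surface of $s_js_i$, and put $e=-\alpha_i(\alpha_j^\vee)$. The divided difference formula \cite{BGG} gives
\begin{equation}\label{eq:int}
q\cdot\Sigma_{ij}=2q(\alpha_i^\vee,\alpha_j^\vee)+e\,q(\alpha_i^\vee).
\end{equation}
When $X$ has Picard number one, we write $\Sigma_j$, $e_j$, and $\m_j$ for the Levi factor containing $j$. Then $h^2\cdot\Sigma_j=e_j$, so $\Sigma_j$ is a plane if $e_j=1$. A surface with $e_j>1$ occurs only in $Q^3$, $\LG(r,2r)$, $G_2/P_2$, $\OG(k,2k+3)$ and $F_4/P_2$.

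\begin{lemma}\label{lem:surf}
If $X$ has Picard number one, then
\[
p(X)\cdot\Sigma_j=e_j\Big(b_{\m_j}|\alpha_i^\vee|^2-\sum_{\alpha\in\Phi_P^+}\alpha(\alpha_i^\vee)^2\Big),
\]
and this number is positive when $b_{\m_j}$ is the largest of the $b_\m$. Suppose that $\alpha_i$ is long, and let $Y_j$ be the homogeneous space of $\m_j$ marked at $j$. Then $\iota-2=\sum_j\dim Y_j$ and
\[
p(X)\cdot\Sigma_j=2\iota(Y_j)-e_j(\iota-2).
\]
\end{lemma}

\begin{proof}
The first formula follows from \eqref{eq:p} and \eqref{eq:int}. The sum in it equals $\sum_\m b_\m|(\alpha_i^\vee)_\m|^2$, which is less than $(\max b_\m)|\alpha_i^\vee|^2$. If $\alpha_i$ is long, then $\alpha(\alpha_i^\vee)\in\{0,-1\}$ on $\Phi_P^+$. Hence the sum equals both $\sum\dim Y_j$ and $\iota-2$. Moreover, $Y_j$ is cominuscule, so $\iota(Y_j)=h^\vee(\m_j)=e_jb_{\m_j}$.
\end{proof}

The last formula is also a special case of the computation of Chern characters along minimal rational curves in \cite{AC}.

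We now turn to $Z$. For $\g=\SL(n+2)$, let $H,H'$ be the two hyperplane classes, so that $\lambda=H+H'$. For $\g=\SO(n+4)$ we have $Z=\OG(2,n+4)$; let $S$ be the tautological bundle and $c=c_2(S)$.

\begin{proposition}\label{prop:ch}
Every Legendrian subvariety $X\subset Z$ satisfies
\begin{equation}\label{eq:main}
p(X)=c_1\lambda-\gamma,\qquad
\gamma=\begin{cases}
\frac{n+2}{3}\lambda^2&\text{if }\g=G_2,D_4,F_4,E_6,E_7,E_8,\\
\frac{n+1}{4}\lambda^2&\text{if }\g=\SP(2n+2),\\
(n+2)HH'&\text{if }\g=\SL(n+2),\\
2\lambda^2+(n-4)c&\text{if }\g=\SO(n+4).
\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
Since $D|_X/T_X\simeq\Omega_X\otimes L$, in $K$-theory we have
\begin{equation}\label{eq:K}
T_Z|_X=T_X+\Omega_X\otimes L+L .
\end{equation}
Hence $p(X)=c_1\lambda-\gamma$ with $2\gamma=(n+1)\lambda^2-p(Z)$. In the first two cases, Table \ref{tab:bal} gives $p(Z)=\frac{n-1}{3}\lambda^2$ and $\frac{n+1}{2}\lambda^2$. In the third, $p(Z)=(n+2)(H^2+H'^2)-\lambda^2$. In the fourth, $T_Z=(n+4)S^*-S^*\otimes S-\mathrm{Sym}^2S^*$ gives $p(Z)=(n-3)\lambda^2-2(n-4)c$.
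\end{proof}

\section{Stabilizers of Legendrian subvarieties}\label{sec:stab}

Call a polarized variety \emph{Hermitian} if it is $(\PP^m,\cO(2))$, or one of $Q^m$, $\PP^a\times\PP^b$ $(a,b\ge1)$, $\Gr(2,s)$ $(s\ge5)$, $\Sp_5$, $E_6/P_1$ with its minimal polarization.

We use the following theorem of Cartan and Kobayashi--Nagano \cite{KN}. Let $\af\subset\mathfrak{gl}(V)$ be irreducible with nonzero first prolongation $\af^{(1)}$. Then either the highest weight orbit in $\PP(V^*)$ is the whole space, or it is Hermitian, $\af^{(1)}\simeq V^*$ and $\af^{(2)}=0$. The relation between prolongations and Legendrian normal bundles used below comes from \cite{Me,MS}.

\begin{proposition}\label{prop:stab}
Let $X\subset Z$ be a Legendrian subvariety isomorphic to a rational homogeneous space, with $(X,L)\ne(\PP^n,\cO(1))$. Put
\[
\varepsilon=\dim\g-h^0(X,L)-\dim\aut(X).
\]
\begin{enumerate}
\item If $(X,L)$ is not Hermitian, then $\varepsilon\le0$.
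\item If $(X,L)$ is Hermitian, then $\varepsilon\le h^0(X,L)+1$.
\end{enumerate}
In either case, equality implies that $X$ is equivariant.
\end{proposition}

\begin{proof}
Let $V=H^0(X,L)$, and let $\af=H^0(X,(J^1L)^*\otimes L)$ be the Lie algebra of differential operators of order at most one on $L|_X$. Then $\af=\aut(X)\oplus\CC$ acts faithfully and irreducibly on $V$.

The normal bundle of $X$ is $J^1L$, and the vector field of $\xi\in\g=H^0(Z,L)$ has normal component $j^1(\xi|_X)$; see \cite{Me}. So $\kf=\ker(\g\to V)$ is the Lie algebra of the stabilizer, and $\dim\kf\ge\varepsilon+\dim\aut(X)$.

Filter $\kf$ by $\kf_j=H^0(Z,\mathcal I_X^{j+1}\otimes L)$. Taking leading terms gives injections
\[
\kf_j/\kf_{j+1}\hookrightarrow H^0(X,\mathrm{Sym}^{j+1}(J^1L)^*\otimes L).
\]
For $j=0$ this is, up to sign, the homomorphism $\kf\to\af$ given by the action on $L|_X$. A section on the right, evaluated on $1$-jets, is a symmetric multilinear map $V^{j+1}\to V$ that lies in $\af$ when $j$ arguments are fixed. It is thus an element of $\af^{(j)}$, and this element determines the section because $L|_X$ is very ample. Hence $\kf_j/\kf_{j+1}$ embeds in $\af^{(j)}$.

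In the Hermitian case we get $\dim\kf\le\dim\af+\dim V$, and equality forces $\kf\to\af$ to be surjective. This proves (2) and its equality case.

In the other case $\kf\to\af$ is injective. Suppose that some $\xi\in\kf$ maps to a nonzero scalar. Then $\mathrm{ad}\,\xi$ is a nonzero scalar on the linear span $U\subset\g$ of $X$. So the Killing form vanishes on $U$, which means $U\subset\kf$. But $\xi$ is central in $\kf$, a contradiction. Thus $\kf$ embeds in $\aut(X)$, which proves (1) and its equality case.
\end{proof}

\section{Exceptional and symplectic Lie algebras}\label{sec:exc}

\begin{proposition}\label{prop:exc}
Let $\g$ be exceptional, $D_4$, or $\SP(2n+2)$ with $n\ge2$. If a Legendrian subvariety $X\subset Z$ is rational homogeneous, then $(X,L)$ appears in Table \ref{tab:leg} for $\g$.
\end{proposition}

\begin{proof}
Write $\gamma=\kappa\lambda^2$. By Lemma \ref{lem:form}, $\lambda(c_1-\kappa\lambda)=\sum b_k|x_k|^2$ on $\z$. In type $C$ all the $\lambda_i$ are even.

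Suppose that $c_1=\kappa\lambda$. Then $X$ is a full flag variety and $\kappa\lambda_i=2$. So either $\g=D_4$ and $\lambda_i=1$, or $\g=\SP(8)$ and $\lambda_i=2$. The products $(\PP^1)^4$ and $(\PP^1)^3$ are in the table. The other candidates are $\PP^1\times A_2/B$ and $B_2/B$ for $D_4$, and $A_2/B$ for $\SP(8)$. They have $\varepsilon=1,2,1$, contrary to Proposition \ref{prop:stab}.

Suppose that $c_1\ne\kappa\lambda$. The linear factor $\lambda$ involves every $x_k$, so no $b_k$ vanishes. Thus the form is nondegenerate and is a product of two rational linear forms. Either $\dim\z=1$, or $\dim\z=2$ and the form is indefinite. In the second case some $b_k$ is negative, and that factor is $\PP^1$. Hence $X=F$ or $X=\PP^1\times F$, where $F$ is balanced or $\PP^1$.

Let $d$ and $d_0$ be the degrees of $\lambda$ on $F$ and on $\PP^1$. Equation \eqref{eq:main} becomes
\begin{equation}\label{eq:exc}
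\beta=d(\iota-\kappa d)\quad(\dim F\ge2),\qquad d_0(2\kappa d-\iota)=2d\quad(X=\PP^1\times F).
\end{equation}
If $F=\PP^1$, then $n=2$ and $1/d+1/d_0=\kappa$. The degrees are $(1,3)$ for $G_2$ and $(2,4)$ for $\SP(6)$, as in the table. From now on $F$ is balanced.

In type $C$, the inequalities $\beta>0$ and $\iota\le n+1$ give $d=2$ and $\beta=2\iota-n-1$. If $X=F$, Table \ref{tab:bal} leaves $\PP^n$, $\LG(3,6)$, $\Gr(3,6)$, $\Sp_6$ and $E_7/P_7$. If $X=\PP^1\times F$, then $F$ gives equality in \eqref{eq:beta} and $d_0=4/(n+1-\iota)$ is even. So $F=Q^{n-1}$ and $d_0=2$.

In the remaining types, $\kappa=(n+2)/3$ and $n=2,4,7,10,16,28$. For $F=\PP^m$, \eqref{eq:exc} gives $\iota(d-1)=\kappa d^2$, so $\iota\ge4\kappa>n+1$, which is impossible. For $F=Q^m$ it gives $m(d-1)=\kappa d^2-2$. Here $d\ge2$ would give $m\ge4\kappa-2>n$. So $d=1$ and $\g=D_4$, and $X$ is $Q^4$ or $Q^1\times Q^3$. The other balanced spaces of dimension $n$ or $n-1$ are:
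\[
\begin{array}{c|c|l|l}
\g&\kappa&\dim F=n&\dim F=n-1\\\hline
F_4&3&&\LG(3,6)\\
E_6&4&\Sp_5,\ \LG(4,8)&\Gr(3,6),\ \OG(2,8)\\
E_7&6&E_6/P_1,\ \Gr(4,8)&\Sp_6,\ F_4/P_4,\ F_4/P_1,\ \LG(5,10)\\
E_8&10&\Sp_8,\ \LG(7,14)&E_7/P_7
\end{array}
\]
All of them have $\iota\le2\kappa$, so $d=1$. The first equation of \eqref{eq:exc} fails for $\LG(5,10)$ and $\LG(7,14)$. The number $d_0=2/(2\kappa-\iota)$ is not an integer for $\OG(2,8)$ and $F_4/P_1$. The rest give the entries of Table \ref{tab:leg}.
\end{proof}

\section{Special linear Lie algebras}\label{sec:A}

In this section $\g=\SL(n+2)$ with $n\ge2$, and $X\subset Z$ is a Legendrian subvariety that is a homogeneous projective manifold. Every statement has a counterpart with $H$ and $H'$ exchanged.

\begin{lemma}\label{lem:conormal}
Let $X\to Y\xrightarrow{\varphi}\PP^{n+1}$ be the Stein factorization of the first projection, and assume that $k=n-\dim Y>0$. Then $\varphi$ is an immersion, $X=\PP N^*_\varphi$, and
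\begin{equation}\label{eq:c1}
c_1=2c_1(T_Y)+(k+1)H'-(n+1-k)H .
\end{equation}
\end{lemma}

\begin{proof}
The group $\mathrm{Aut}(X)^0$ acts transitively on $Y$, so $X\to Y$ is a smooth fibration. Since $X$ is tangent to $D$, the fiber $F$ over $y$ lies in the linear space $\Lambda$ of hyperplanes through $\varphi(y)$ that contain the image of $d\varphi_y$. For general $y$ we have $\dim\Lambda=k$ and $F=\Lambda$. Hence every fiber is a linear $\PP^k$.

Now let $y$ be arbitrary, and let $r=\dim\ker d\varphi_y$. For $x\in F$, both $T_xX$ and the vertical tangent space of $Z\to\PP^{n+1}$ are Lagrangian in $D_x$. So their intersection is the annihilator of the image of $d\varphi_y$, namely $T_x\Lambda$. Thus $N_{F/\Lambda}=\cO(1)^{\oplus r}$ embeds in the trivial bundle $N_{F/X}$, and $r=0$. Formula \eqref{eq:c1} follows from the relative Euler sequence.
\end{proof}

Assume now that $X$ is rational, and put $d_i=H\cdot\ell_i$ and $d_i'=H'\cdot\ell_i$. Call the node $i$ \emph{mixed} if both are positive. By Lemma \ref{lem:conormal}, at most one node has $d_i=0$, and for it $F_i$ is a projective space and $d_i'=1$.

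Lemma \ref{lem:form} applies to $q=c_1\lambda-(n+2)HH'$. Let $i,j$ be mixed nodes, and put $m_{ij}=d_id_j'+d_jd_i'\ge\max(\lambda_i,\lambda_j)$. Since $\iota_i\le n+1$, we have
\begin{equation}\label{eq:mixed}
q(\ell_i)\le2\iota_i-n-2,\qquad 2q(\ell_i,\ell_j)\le(\iota_i+\iota_j-n-2)\,m_{ij}.
\end{equation}
In each inequality, equality holds only if all the degrees $d,d'$ involved are $1$.

\begin{lemma}\label{lem:mixed}
If an indecomposable factor $M\ne\PP^1$ of $X$ has a mixed node, then $X=Q^n$ and $H=H'=h$.
\end{lemma}

\begin{proof}
Let $i$ be the mixed node, and write $q=b|x|^2$ on $H_2(M)$. Suppose that $M$ is a full flag variety, so $n\ge3$. Then \eqref{eq:mixed} gives $b<0$. A node $j$ that is not mixed has $q(\ell_j)>0$, so all nodes of $M$ are mixed. For adjacent nodes we get $q(\ell_i,\ell_j)=b(\alpha_i^\vee,\alpha_j^\vee)>0$, contrary to \eqref{eq:mixed}. Hence $b>0$, and so $2\iota_i>n+2$.

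Suppose that $M\ne F_i$. The simple Levi factor acting on $F_i$ acts nontrivially on a tangent space of the base of the contraction of $\ell_i$ in $M$. A nontrivial representation has dimension at least the Coxeter number, which is at least $\iota_i$. So $n\ge\dim F_i+\iota_i\ge2\iota_i-1$, a contradiction.

Thus $M$ is balanced and $\beta=q(\ell_i)\le2\iota-n-2$. By \eqref{eq:beta}, $X=M$ is one of $Q^n,\Sp_5,E_6/P_1,F_4/P_4$, and $H=H'=h$. Twisting \eqref{eq:K} by $\cO(-1)$ now gives
\begin{equation}\label{eq:ch4}
24\,\ch_4(T_X(-1))=-2h^4 .
\end{equation}

The variety $\Sp_5$ contains a linear $\PP^4$ on which the dual tautological bundle has class $5-\cO(-1)+\cO(1)$. The tangent bundle is its second exterior power, so on this $\PP^4$ we have $T_X(-1)=5+9\cO(-1)-5\cO(-2)+\cO(-3)$. The left side of \eqref{eq:ch4} restricts to $10h^4$, a contradiction.

The Weyl group of $E_6$ has no basic invariant of degree $3$ or $4$. So for $E_6/P_1$, restricting \eqref{eq:ch4} to the hyperplane $h=0$ would make the fourth power sum of the half-spin weights of $D_5$ a multiple of $|x|^4$. But this sum is $1$ at $(1,0,0,0,0)$ and $8$ at $(1,1,0,0,0)$. Thus \eqref{eq:ch4} fails on $E_6/P_1$. By the Lefschetz theorem it also fails on the hyperplane section $F_4/P_4$.
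\end{proof}

\begin{proposition}\label{prop:A}
If $X$ is rational, then either $(X,L)$ appears in Table \ref{tab:leg} for $\g$, or $X$ is as in Theorem \ref{main}(2).
\end{proposition}

\begin{proof}
By Lemma \ref{lem:mixed}, we may assume that each mixed node is a factor $\PP^1$. If there are two of them, then $q(\ell_i,\ell_j)=0$, and \eqref{eq:mixed} gives $n=2$ and $(X,L)=(Q^2,\cO(2))$. Otherwise $X=M$ or $X=\PP^1\times M$, where $\PP^1$ is mixed and $M$ has one or two nodes, none of them mixed.

Suppose that $M$ has one node, say with $d_i=0$. Then $X$ is a fiber $\PP^n$ of $Z\to\PP^{n+1}$, or $X=\PP^1\times\PP^{n-1}=\PP N_\varphi^*$ for an immersion $\varphi:\PP^1\to\PP^{n+1}$. In the second case $N_\varphi=\cO(\mu)^{\oplus n}$. The map $\varphi$ is injective: otherwise two disjoint fibers of $X$ would be hyperplanes in one $\PP^n$. Its image is not a line, since $\PP^1$ is mixed. This is Theorem \ref{main}(2).

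Suppose that $M$ has two nodes $i,j$, with $d_i=d_j'=0$, $F_i=\PP^k$ and $F_j=\PP^{k'}$. If $M=\PP^k\times\PP^{k'}$, then $q(\ell_i,\ell_j)=0$ gives $n=k+k'$, and $(X,L)$ is in the table. Otherwise $M$ is indecomposable with two projective bundle structures. Such spaces are read off from the Dynkin diagrams and are listed in Table \ref{tab:two}.

Let $\nu$ and $\nu'$ be the indices of the bases of the $\PP^k$-bundle and the $\PP^{k'}$-bundle. Evaluating \eqref{eq:c1} on $\ell_j$, and its counterpart on $\ell_i$, gives
\begin{equation}\label{eq:two}
n+2=2\nu+k-k'=2\nu'+k'-k .
\end{equation}
The last column of Table \ref{tab:two} lists the solutions with $n-\dim M\in\{0,1\}$. Those with $n=\dim M$ are $\Fl(2,3;5)$ and $D_5/P_{4,5}$.

If $X=\PP^1\times M$, add \eqref{eq:c1} to its counterpart and evaluate on $\PP^1$. This gives $(n-k-k')\lambda_0=4$, where $\lambda_0\ge2$ is the degree of $\lambda$ on $\PP^1$. So $D_4/P_{3,4}$ and $B_3/P_{1,3}$ are excluded. There remains $M=\Fl(1,s-1;s)$ with $n+2=2s$ and $\lambda_0=2$.
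\end{proof}

\section{Orthogonal Lie algebras}\label{sec:BD}

In this section $\g=\SO(n+4)$ with $n=3$ or $n\ge5$, and $X\subset Z$ is a Legendrian subvariety that is a homogeneous projective manifold. By \cite{BR}, $X$ is the product of an abelian variety and a rational homogeneous space; elementary fibers are those of the second factor.

The classes $c$, $\lambda^2-c$ and $\lambda^3-2\lambda c$ are Schubert classes of $\Gr(2,n+4)$, so they are nonnegative on subvarieties of the matching dimension. We have $D=\Hom(S,S^\perp/S)$. For $v\in Q^{n+2}$, the isotropic planes containing $v$ form a Legendrian quadric $Q_v\subset\PP(v^\perp/v)$, linearly embedded in $\PP(\g)$.

Let $F\subset Z$ be a normal subvariety with $\dim F\ge2$ and $c|_F=0$. A general section of $S^*|_F$ has no zero, so $S|_F$ is an extension of $\cO$ by $L^{-1}$. Since $H^1(F,L^{-1})=0$ by \cite{Mu}, we get $h^0(S|_F)=1$. Thus $F\subset Q_v$ for a unique $v$, which we call the \emph{vertex} of $F$.

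\begin{lemma}\label{lem:zero}
Let $\Sigma\subset X$ be a normal surface with $c\cdot\Sigma=0$. Then a general $\mathrm{Aut}(X)^0$-translate of $\Sigma$ lies in a linear space or an irreducible quadric contained in $X$. In particular:
\begin{enumerate}
\item every curve in $\Sigma$ is numerically a sum of lines in $X$;
\item if $\Sigma$ contains two curves with nonproportional classes in $X$, then $(\Sigma,L)=(Q^2,\cO(1))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v(g)$ be the vertex of $g\Sigma$. Let $Y\subset Q^{n+2}$ be the closure of the set of these vertices, and let $I\subset Y\times X$ be the closure of $\{(v(g),gs):s\in\Sigma\}$. Then $I$ is irreducible and maps onto $X$.

Let $A_v$ be the affine tangent space of $Y$ at a general point $v$. Since $X$ is tangent to $D$, every plane in the fiber $I_v$ is orthogonal to $A_v$. So $I_v$ lies in the linear space $\Lambda_v=\PP(A_v^\perp/v)$, of dimension $n+1-\dim Y$. The components of $I_v$ have dimension at least $n-\dim Y$.

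If $\Lambda_v\not\subset Z$, they are therefore components of the quadric $\Lambda_v\cap Z$. If $\Lambda_v\subset Z$, the spaces $\Lambda_v$ sweep out an irreducible variety that is tangent to $D$ and contains $X$. It must equal $X$, so $\Lambda_v\subset X$. Finally, (1) and (2) hold because the curves on a linear space, or on an irreducible quadric of dimension at least two other than $Q^2$, are numerically multiples of a line.
\end{proof}

\begin{lemma}\label{lem:quadric}
Let $X\to Y$ be a smooth fibration whose fibers $F$ satisfy $(F,L)=(Q^k,\cO(1))$, $k\ge2$, and $c|_F=0$. Then $(X,L)$ is $(Q^n,\cO(1))$ or $(Q^{n-k}\times Q^k,\cO(1,1))$.
\end{lemma}

\begin{proof}
The vertices of the fibers define a morphism $\varphi:Y\to Q^{n+2}$. Fix $y\in Y$, with fiber $F$ and vertex $v$. Let $U\subset v^\perp/v$ be the span of $F$, of dimension $k+2$. Write the image of $d\varphi_y$ as $\Hom(v,A)$ with $A\subset v^\perp/v$. Since $X$ is tangent to $D$, we have $U\subset A^\perp$. Put $r=\dim A^\perp/U$.

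For $x\in F$, both $T_xX$ and $T_xQ_v=\Hom(S/v,S^\perp/S)$ are Lagrangian in $D_x$. Their intersection is the annihilator of the image of $T_xX$ in $\Hom(v,S^\perp/S)$, that is, $T_x\PP(A^\perp)\cap T_xQ_v$. Hence the kernel of
\[
N_{F/\PP(A^\perp)}=\cO(2)\oplus\cO(1)^{\oplus r}\longrightarrow N_{Q_v/\PP(v^\perp/v)}|_F=\cO(2)
\]
embeds in the trivial bundle $N_{F/X}$. This kernel contains $\cO(2)$ if $U$ is isotropic, and is $\cO(1)^{\oplus r}$ otherwise. So $r=0$, and the quadratic form on $U$ is a nonzero multiple of the equation of $F$. In particular, $U$ and $A=U^\perp$ are nondegenerate.

Now $\dim A=\dim Y$, so $\varphi$ is an immersion, and $c_1(T_Y)=(\dim Y)\,c_1(\varphi^*\cO(1))$. Assume that $Y$ is not a point. By the theorem of Kobayashi--Ochiai \cite{KO}, $(Y,\varphi^*\cO(1))$ is a quadric in some $\PP(B)$, and $\varphi$ comes from a linear map $B\to\CC^{n+4}$. The quadratic form pulls back to a multiple of the equation of $Y$, and the multiple is nonzero because $A$ is nondegenerate. So $B$ is a nondegenerate subspace, and $X$ is the product of the quadrics of $B$ and $B^\perp$.
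\end{proof}

\begin{lemma}\label{lem:fiber}
Let $n\ge5$, and let $F$ be an elementary fiber with $\dim F\ge2$. Then $\lambda|_F=h$, and one of the following holds:
\begin{enumerate}
\item $F=Q^k$ with $k\ge3$, and $c|_F=0$;
\item $n=\dim F$, and $F$ is $\Gr(2,s)$ $(s\ge5)$, $\OG(3,9)$, $\LG(3,6)$ or $G_2/P_2$;
\item $n=\dim F+1$, and $F$ is $\OG(2,7)$, $G_2/P_2$ or $\IG(2,2r)$ $(r\ge3)$. In the last case $F$ contains a plane $\Sigma$ with $c\cdot\Sigma=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\lambda|_F=dh$. The normal bundle of $F$ in $X$ is trivial. So for a Schubert surface $\Sigma\subset F$ of degree $e$, equation \eqref{eq:main} gives
\[
t:=(n-4)\,c\cdot\Sigma=e(\iota d-2d^2)-p(F)\cdot\Sigma .
\]
If $c\cdot\Sigma=0$, then $d=1$ by Lemma \ref{lem:zero}. If $\Sigma$ is a plane and $c\cdot\Sigma>0$, the zeros of a general section of $S^*|_\Sigma$ have the Cayley--Bacharach property for $\cO(d-3)$, so there are at least $d-1$ of them. Also $c\cdot\Sigma\le d^2$. Hence on a plane
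\begin{equation}\label{eq:plane}
t\ge(n-4)(d-1),\qquad\text{and}\qquad t\in\{0,n-4\}\ \text{ if }d=1 .
\end{equation}

\emph{Step 1.} Let $F$ be $\PP^k$, $Q^k$ $(k\ge4)$, $\Sp_5$, $\Sp_6$, $E_6/P_1$, $F_4/P_4$ or $E_7/P_7$. Then $t=\iota d-2d^2-\beta$. For $d\ge2$, Table \ref{tab:bal} gives $t<(\dim F-4)(d-1)$, contrary to \eqref{eq:plane}. For $d=1$ we get $t=-2,0,2,4,4,4,8$ respectively. Only the quadric satisfies \eqref{eq:plane}, and it gives (1).

\emph{Step 2.} For $F=Q^3$ we have $t=2(d-1)(1-2d)\ge0$, which gives (1). For $F=G_2/P_2$ we have $t=9d-6d^2-1$, so $d=1$, $t=2$ and $n\in\{5,6\}$. For $F=\LG(r,2r)$ with $r\ge3$ we have $t=2(\iota d-2d^2)-2$. This is not zero, since $t=0$ would force $d=1$, where $t=2r-4$. So
\[
\tfrac12r(r+1)-4\le n-4\le t\le\tfrac14(r+1)^2-2 .
\]
Hence $r=3$, $d=1$ and $n=6$.

\emph{Step 3.} Every other $F$ satisfies
\begin{equation}\label{eq:index}
\dim F\ge2\iota-4,\quad\text{with equality only for }\Gr(2,s).
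\end{equation}
Indeed, the pairs $(\dim F,\iota)$ for $\Gr(k,s)$, $\OG(k,m)$ and $\IG(k,2r)$ are
\[
\big(k(s-k),\,s\big),\quad\Big(k(m-2k)+\tbinom k2,\,m-k-1\Big),\quad\Big(2k(r-k)+\tbinom{k+1}2,\,2r-k+1\Big),
\]
the spinor varieties are in Table \ref{tab:bal}, and the remaining exceptional spaces have $\dim F\ge2\iota-1$.

For these $F$, a Levi factor with largest $b_\m$ gives a plane $\Sigma$, and $p(F)\cdot\Sigma>0$ by Lemma \ref{lem:surf}. If $d\ge2$, then $t<\iota d-2d^2\le(2\iota-8)(d-1)$, contrary to \eqref{eq:plane} and \eqref{eq:index}. So $d=1$.

Suppose that the marked root is long. On a plane $\Sigma_j$, Lemma \ref{lem:surf} gives $t=2(\iota-2-\iota(Y_j))\le2\iota-8$. If $t\ne0$ for some plane, then $n\le2\iota-4$, so $F=\Gr(2,s)$ and $n=\dim F$. Otherwise $\iota(Y_j)=\sum_l\dim Y_l$ for every plane $\Sigma_j$. Since $\iota(Y_j)\le\dim Y_j+1$, either $Y_j$ is a quadric and is the only $Y_l$, or there is just one other $Y_l$ and it is $\PP^1$. As $F$ is not a quadric, this leaves $F=\OG(k,2k+3)$ with $k\ge2$. Its Schubert surface of degree two has $t=4k-4$. So $n-4$ divides $4k-4$, while $n\ge k(k+5)/2$. The solutions are $(k,n)=(2,8)$ and $(3,12)$.

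Suppose that the marked root is short. On $F_4/P_3$, Lemma \ref{lem:surf} gives $p(F)\cdot\Sigma_2=3$, so $t=2$, contrary to \eqref{eq:plane}. On $\IG(k,2r)$ with $2\le k<r$, it gives the values $3k-2r-1$ and $2r-3k+3$ on the two planes. So $t=4(r-k)$ and $t=2k-4$. If $k\ge3$, the second gives $n=2k<\dim F$. Hence $k=2$, and the first gives $n=4r-4=\dim F+1$ and $c\cdot\Sigma=1$.
\end{proof}

\begin{lemma}\label{lem:curve}
Let $n\ge5$ and $X=C\times F$, where $C$ is a curve of genus $g\le1$ and $F$ is as in Lemma \ref{lem:fiber}(3). Then $(X,L)=(\PP^1\times\IG(2,2r),\cO(2,1))$.
\end{lemma}

\begin{proof}
Let $d_0=\lambda\cdot C$, and let $u=c\cdot(C\times\ell)$ for a line $\ell\subset F$. Equation \eqref{eq:main} gives
\[
(n-4)u=2-2g+(\iota-4)d_0 .
\]
By Lemma \ref{lem:zero}(2), $u=0$ is possible only if $g=0$ and $d_0=1$. For $\OG(2,7)$ the equation is $4u=2-2g$, and for $G_2/P_2$ it is $2u=2-2g-d_0$. Both are therefore impossible.

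For $\IG(2,2r)$, take the plane with $c\cdot\Sigma=1$. A globally generated rank two bundle on $\PP^2$ with $c_1=c_2=1$ is $T_{\PP^2}(-1)$, which is simple. So $S^*|_{C\times\Sigma}=M\boxtimes T_{\PP^2}(-1)$ for a line bundle $M$, and $d_0=2\deg M=2u$. The equation becomes $(2r-4)d_0=2-2g+(2r-5)d_0$. Thus $g=0$ and $d_0=2$.
\end{proof}

\begin{proposition}\label{prop:BD}
If $X$ is rational, then $(X,L)$ appears in Table \ref{tab:leg} for $\g$.
\end{proposition}

\begin{proof}
Let $n\ge5$, and suppose that some elementary fiber $F$ has dimension at least two. In case (1) of Lemma \ref{lem:fiber}, apply Lemma \ref{lem:quadric}. In case (2), $X=F$. The spaces $\LG(3,6)$ and $G_2/P_2$ have $\varepsilon=10$ and $8$, contrary to Proposition \ref{prop:stab}, and the others are in the table. In case (3) the base of the contraction is $\PP^1$, so $X=\PP^1\times F$ and Lemma \ref{lem:curve} applies.

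Otherwise $X$ is a full flag variety. By \eqref{eq:int} and \eqref{eq:main}, any two nodes satisfy
\[
(n-4)\,c\cdot\Sigma_{ij}=2\lambda_i+2\lambda_j-4\lambda_i\lambda_j-2e\lambda_i(\lambda_i-1)\le0 .
\]
So $c\cdot\Sigma_{ij}=0$, and $\Sigma_{ij}=Q^2$ by Lemma \ref{lem:zero}. Then $e=0$, the surface is a fiber of the contraction of $\ell_i$ and $\ell_j$, and Lemma \ref{lem:quadric} applies.

Let $n=3$. Then $c=p(X)-c_1\lambda+2\lambda^2$, and
\[
s:=\lambda^3-2\lambda c=\lambda\,(2c_1\lambda-3\lambda^2-2p(X))\ge0 .
\]
There are five rational homogeneous threefolds.
\begin{itemize}
\item For $\PP^3$ with $\lambda=dh$, we get $s=d(8d-3d^2-8)<0$.
\item For $\PP^1\times\PP^2$, on a fiber $\PP^2$ of degree $d$ we get $\lambda^2-c=3d-d^2-3<0$.
\item For $A_2/B$ with degrees $(a,b)$, we get $s=4(a^2+4ab+b^2)-9ab(a+b)$. So $a=b=1$ and $c=0$, contrary to Lemma \ref{lem:zero}(2).
\item For $Q^3$ with $\lambda=dh$, we get $s=2d(6d-3d^2-2)$. So $d=1$.
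\item For $(\PP^1)^3$, the inequality $s\ge0$ reads $\sum1/\lambda_i\ge9/4$. So two of the $\lambda_i$ equal $1$. Then $c$ vanishes on the corresponding fiber $Q^2$, and Lemma \ref{lem:quadric} applies.\qedhere
\end{itemize}
\end{proof}

\section{Proof of Theorems \ref{main}--\ref{main2} and a corollary}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{prop:exc}, \ref{prop:A} and \ref{prop:BD}, either (2) holds or $(X,L)$ appears in Table \ref{tab:leg} for $\g$. The pair $(\PP^n,\cO(1))$ arises only as a fiber of a projection in type $A$, and such a fiber is equivariant. Every other entry gives equality in Proposition \ref{prop:stab}, as the last two columns of the table show. So $X$ is equivariant.

Let $C$ be a curve as in (2). Then $n\mu=(n+2)d-2$, so $n$ divides $2(d-1)$. If $C$ lay in a hyperplane, then $\cO(d)$ would be a summand of $N_C$, so $\mu=d$ and $d=1$. Thus $C$ is nondegenerate and $d\ge n+1$. It follows that $\mathrm{Stab}_G(X)$ embeds in $\mathrm{Aut}(C)$. The identity component of the stabilizer of a point of $C$ is then solvable, and cannot be transitive on the fiber $\PP^{n-1}$. So $X$ is not equivariant.

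Conversely, a general rational curve of degree $d\ge n+1$ in $\PP^{n+1}$ is smooth, and the degrees of the summands of its normal bundle differ by at most one \cite{Sa,Ra}. They are all equal when $n$ divides $2(d-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By \cite{BR}, $X=A\times X_0$, where $A\ne0$ is an abelian variety and $X_0$ is rational homogeneous. In type $A$, Lemma \ref{lem:conormal} shows that neither projection contracts a curve of $A$, so $H$ and $H'$ are ample on $A$. In every type, $\gamma$ is therefore positive on the surfaces in $A$; for $\SO(7)$, use $\gamma=\lambda^2+(\lambda^2-c)$. But \eqref{eq:main} gives $\gamma|_A=0$. So $A$ is an elliptic curve. Put $\lambda_0=\lambda\cdot A$. For each node $j$ of $X_0$ we have
\begin{equation}\label{eq:ell}
\iota_j\lambda_0=\gamma\cdot(A\times\ell_j).
\end{equation}

Let $\gamma=\kappa\lambda^2$ as in Section \ref{sec:exc}. Then $\iota_j=2\kappa\lambda_j$. In type $C$ this gives $\iota_j\ge n+1$, which is impossible in dimension $n-1$. In the other types $p(X_0)=\kappa\lambda^2$, so $X_0$ has Picard number one by Lemma \ref{lem:form}. It is not $\PP^1$, since $\kappa=4/3$ for $n=2$. So it solves the first equation of \eqref{eq:exc}. But all solutions of dimension $n-1$ found there have $\iota<2\kappa$, a contradiction.

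Let $\g=\SO(n+4)$. If $n\ge5$, then \eqref{eq:ell} gives $\iota_j\ge4$, so Lemma \ref{lem:fiber} applies to $F_j$. Its three cases are excluded by Lemma \ref{lem:quadric}, by dimension, and by Lemma \ref{lem:curve}. If $n=3$, then $X_0=\PP^2$ is excluded as in Proposition \ref{prop:BD}. For $X_0=\PP^1\times\PP^1$ we get $(\lambda^2-c)\cdot(A\times\ell_j)=2\lambda_0(1-\lambda_j)$. So $\lambda_j=1$ and $c|_{X_0}=0$, contrary to Lemma \ref{lem:quadric}.

Thus $\g=\SL(n+2)$. A mixed node would have $\iota_j\ge n+2$ by \eqref{eq:ell}. If there were nodes with $d_i=0$ and $d_j'=0$, adding their equations would give $\iota_i+\iota_j=n+2$. This is impossible, since $\dim F_i+\dim F_j\le n-1$. So $X_0$ has a single node, say with $d_i=0$. By Lemma \ref{lem:conormal}, $X=A\times\PP^{n-1}$ is the conormal variety of an immersion of $A$. It is an embedding, as in the proof of Proposition \ref{prop:A}.
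\end{proof}

\begin{coro}
Let $Z$ be an adjoint variety of dimension at least five.
\begin{enumerate}
\item A rational homogeneous space has a Legendrian embedding into $Z$ if and only if it has an equivariant one.
\item Suppose that $\g$ is not of type $A$. Then every Legendrian subvariety of $Z$ with globally generated tangent bundle is equivariant, and all its small Legendrian deformations are $G$-translates.
\end{enumerate}
\end{coro}

\begin{proof}
For (1), note that $\PP^1\times\PP^{n-1}$ is also the conormal variety of a line. For (2), a projective manifold with globally generated tangent bundle is homogeneous, so Theorems \ref{main} and \ref{main2} apply. The translates of an equivariant Legendrian subvariety form a maximal family of Legendrian deformations by \cite[Theorem 3.6]{Kw}.
\end{proof}

\section{Tables}\label{sec:tables}

Table \ref{tab:bal} lists the balanced spaces. Table \ref{tab:leg} lists the polarized varieties of Theorem \ref{main}(1); all of them occur, by \cite{Kw}. A star marks the Hermitian ones, for which $\dim\g=2h^0(L)+\dim\aut(X)+1$. In the other rows, except the first, $\dim\g=h^0(L)+\dim\aut(X)$. Table \ref{tab:two} is used in Proposition \ref{prop:A}.

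\begin{table}[ht]
\[
\begin{array}{l|c|c|c||l|c|c|c}
X&\dim&\iota&\beta&X&\dim&\iota&\beta\\\hline
\PP^m\ (m\ge2)&m&m+1&m+1&F_4/P_4&15&11&5\\
Q^m\ (m\ge3)&m&m&m-2&E_6/P_1&16&12&6\\
\Gr(r,2r)\ (r\ge3)&r^2&2r&2&E_6/P_2&21&11&3\\
\LG(r,2r)\ (r\ge3)&r(r+1)/2&r+1&1&E_7/P_1&33&17&5\\
\Sp_r\ (r\ge5)&r(r-1)/2&2r-2&4&E_7/P_2&42&14&2\\
\OG(k,3k+2)\ (k\ge2)&3k(k+1)/2&2k+1&1&E_7/P_7&27&18&8\\
\IG(k,3k-2)\ (k\ge4\text{ even})&3k(k-1)/2&2k-1&1&E_8/P_1&78&23&3\\
G_2/P_2&5&3&1/3&E_8/P_2&92&17&1\\
F_4/P_1&15&8&2&E_8/P_8&57&29&9
\end{array}
\]
\caption{Rational homogeneous spaces of Picard number one with $p(X)=\beta h^2$.}\label{tab:bal}
\end{table}

\begin{table}[ht]
\[
\begin{array}{l|l|l|c|c}
\g&X&L&h^0(L)&\dim\aut(X)\\\hline
\SL(n+2)&\PP^n&\cO(1)&n+1&n(n+2)\\
\SL(a+b+2)&\PP^a\times\PP^b\ {}^*&\cO(1,1)&(a+1)(b+1)&a(a+2)+b(b+2)\\
\SL(n+2)&Q^n&\cO(2)&(n+1)(n+4)/2&(n+1)(n+2)/2\\
\SL(2s),\ s\ge3&\PP^1\times\Fl(1,s-1;s)&\cO(2,1,1)&3(s^2-1)&s^2+2\\
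\SL(10)&\Fl(2,3;5)&\cO(1,1)&75&24\\
\SL(16)&D_5/P_{4,5}&\cO(1,1)&210&45\\\hline
\SP(2n+2)&\PP^n\ {}^*&\cO(2)&(n+1)(n+2)/2&n(n+2)\\
\SP(2n+2)&\PP^1\times Q^{n-1}&\cO(2,2)&3n(n+3)/2&3+n(n+1)/2\\
\SP(14)&\LG(3,6)&\cO(2)&84&21\\
\SP(20)&\Gr(3,6)&\cO(2)&175&35\\
\SP(32)&\Sp_6&\cO(2)&462&66\\
\SP(56)&E_7/P_7&\cO(2)&1463&133\\\hline
\SO(n+4)&Q^n\ {}^*&\cO(1)&n+2&\binom{n+2}2\\
\SO(a+b+4)&Q^a\times Q^b&\cO(1,1)&(a+2)(b+2)&\binom{a+2}2+\binom{b+2}2\\
\SO(2s),\ s\ge5&\Gr(2,s)\ {}^*&\cO(1)&\binom s2&s^2-1\\
\SO(4r),\ r\ge3&\PP^1\times\IG(2,2r)&\cO(2,1)&3(2r^2-r-1)&2r^2+r+3\\
\SO(16)&\OG(3,9)&\cO(1)&84&36\\\hline
G_2&\PP^1\times\PP^1&\cO(1,3)&8&6\\
F_4&\PP^1\times\LG(3,6)&\cO(1,1)&28&24\\
E_6&\Sp_5\ {}^*&\cO(1)&16&45\\
E_6&\LG(4,8)&\cO(1)&42&36\\
E_6&\PP^1\times\Gr(3,6)&\cO(1,1)&40&38\\
E_7&E_6/P_1\ {}^*&\cO(1)&27&78\\
E_7&\Gr(4,8)&\cO(1)&70&63\\
E_7&\PP^1\times\Sp_6&\cO(1,1)&64&69\\
E_7&\PP^1\times F_4/P_4&\cO(2,1)&78&55\\
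E_8&\Sp_8&\cO(1)&128&120\\
E_8&\PP^1\times E_7/P_7&\cO(1,1)&112&136
\end{array}
\]
\caption{The polarized varieties of Theorem \ref{main}(1). Here $a,b\ge1$.}\label{tab:leg}
\end{table}

\begin{table}[ht]\small
\[
\begin{array}{l|c|c|c|l}
M&\dim M&(k,k')&(\nu,\nu')&\text{solutions of \eqref{eq:two}}\\\hline
A_{k+k'}/P_{k,k+1}&kk'+k+k'&(k,k')&\nu=\nu'=k+k'+1&k=k'\le2,\ n=4k\\
A_r/P_{1,r}\ (r\ge3)&2r-1&(r-1,r-1)&(r+1,r+1)&n=2r\\
D_r/P_{r-1,r}\ (r\ge4)&(r-1)(r+2)/2&(r-1,r-1)&(2r-2,2r-2)&r\le5,\ n=4r-6\\
B_3/P_{1,3}&8&(3,2)&(5,6)&n=9\\
B_r/P_{r-1,r}\ (r\ge2)&(r^2+3r-2)/2&(r-1,1)&(2r,r+1)&\text{none}\\
C_r/P_{j,j+1}\ (r\ge3)&\binom{j+1}2+2(j+1)(r-j)-1&(j,2r-2j-1)&(2r-j,2r-j+1)&\text{none}\\
F_4/P_{2,3}&22&(2,2)&(5,7)&\text{none}\\
G_2/B&6&(1,1)&(3,5)&\text{none}
\end{array}
\]
\caption{Indecomposable spaces of Picard number two with two projective bundle structures.}\label{tab:two}
\end{table}

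\clearpage
\end{document}
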